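\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The optimal condition for global stability in parabolic-elliptic chemotaxis models with logistic sources on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the Neumann problem for
$$
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\Big(a_0-a_1u-a_2\int_\Omega u\Big),\qquad 0=\Delta v+u-v
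$$
on a smooth bounded domain $\Omega\subset\RR^n$, with $\chi>0$. For coefficients depending on time only, Issa and Shen obtained a globally stable entire positive solution when $\inf(a_1-|\Omega||a_2|)>2\chi$. We first show that $a_1\ge2\chi$ and $\inf(a_1+|\Omega|a_2)>0$ are enough, and that $2\chi$ can be replaced by $\frac32\chi$ if $\Omega$ is convex. Next, for constant coefficients, we prove that the positive steady state is unique whenever $a_1\ge\chi$. We then prove that the constant $2$ is nevertheless optimal in every dimension $n\ge2$: for $a_2=0$ and any constant $a_1\in(\chi,2\chi)$, there are a constant $a_0>0$ and a domain on which an open set of solutions fails to converge. Finally, we give a negative answer to a question of Issa and Shen on space dependent coefficients.
\end{abstract}

\section{Introduction and the statements of the main results}

Cells that move toward a chemical of their own production tend to aggregate, while competition for resources tends to even out their density. A basic question for models of Keller--Segel type \cite{KS} is how strong the competition must be to prevail. We study it for the system
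\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\big(a_0(t,x)-a_1(t,x)u-a_2(t,x)\int_\Omega u\big),& x\in\Omega,\\
0=\Delta v+u-v,& x\in\Omega,\\
\frac{\p u}{\p n}=\frac{\p v}{\p n}=0,& x\in\p\Omega.
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ is the concentration of the chemical, $\chi>0$, and $\Omega\subset\RR^n$ is a smooth bounded connected domain.

Consider first the constant coefficients
\begin{equation}\label{const}
a_0\equiv a>0,\qquad a_1\equiv b>0,\qquad a_2\equiv0.
\end{equation}
Tello and Winkler \cite{TW} proved that $(a/b,a/b)$ attracts all positive solutions if $b>2\chi$. An entropy argument gives convergence of bounded positive solutions when $b>\chi\sqrt a/4$ (see \cite{HZ,Xi}), which improves on $b>2\chi$ only for $a<64$. These two criteria are also the ones recovered, for constant sensitivity, in the recent work \cite{CRS}. On the other hand, the constant state is linearly stable for every $a$ and every $\Omega$ as soon as $b\ge\chi$. To our knowledge, it was not known whether global stability holds for all $a$ and $\Omega$ when $\chi<b<2\chi$.

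The nonlocal term was introduced by Negreanu and Tello \cite{NT}. Issa and Shen \cite[Theorem 1.4(1)]{IS} extended the stability results of \cite{TW,NT} to coefficients $a_i=a_i(t)$ satisfying
\begin{equation}\label{IS1}
\inf_{t\in\RR}\{a_1(t)-|\Omega||a_2(t)|\}>2\chi .
\end{equation}
For space dependent coefficients they found an attracting rectangle under a condition which, for $a_2\equiv0$, reads
\begin{equation}\label{IS2}
\inf a_1>\Big(1+\frac{\sup a_0}{\inf a_0}\Big)\chi,
\end{equation}
and they asked whether this condition implies uniqueness and stability of entire positive solutions \cite[Remark 1.4(4)]{IS}. For $a_2\equiv0$, Salako and Shen \cite{SS} proved uniqueness and stability on $\RR^n$ when $\chi$ is small in terms of the coefficients, and when $\inf a_1>2\chi$ and $a_0/a_1$ is constant. They noted that their method also applies to bounded domains.

The aim of this paper is to find the optimal form of \eqref{IS1}. The following assumption is always in force.

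\medskip
\noindent{\bf (H1)} {\it The $a_i$ are bounded and uniformly H\"older continuous, $\inf a_0>0$, and $\inf a_1>0$.}
\medskip

\noindent For the stability result we also assume

\medskip
\noindent{\bf (H2)} {\it $a_i=a_i(t)$ for $i=0,1,2$, and $\inf_{t\in\RR}\{a_1(t)+|\Omega|a_2(t)\}>0$.}
\medskip

An {\it entire positive solution} is a classical solution on $\bar\Omega\times\RR$ that is bounded above and below by positive constants. Under (H2), one such solution is $(u^*(t),u^*(t))$, where
$$
\frac1{u^*(t)}=\int_{-\infty}^te^{-\int_s^ta_0}\big(a_1(s)+|\Omega|a_2(s)\big)ds .
$$
Let $A=I-\Delta$ with the Neumann condition, and let $\theta_\Omega$ be the largest number such that
\begin{equation}\label{theta}
A^{-1}\phi\ge\frac{\theta_\Omega}{|\Omega|}\int_\Omega\phi\qquad\text{for all }0\le\phi\in C(\bar\Omega).
\end{equation}
The strict positivity of the Neumann heat kernel gives $0<\theta_\Omega\le1$. Our first theorem weakens \eqref{IS1}.

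\begin{theorem}\label{thm1}
Assume {\bf (H2)} and one of the following conditions.
\begin{itemize}
\item[(1)] $\inf a_1>(2-\theta_\Omega)\chi$. This holds, in particular, if $\inf a_1\ge2\chi$.
\item[(2)] $\Omega$ is convex and $\inf a_1\ge\frac32\chi$.
\end{itemize}
Then for any $t_0\in\RR$ and $0\le u_0\in C(\bar\Omega)$ with $u_0\not\equiv0$, the solution of \eqref{main} with $u(\cdot,t_0)=u_0$ is global, and there are $C,\lambda>0$ such that
\begin{equation}\label{conv}
\|u(\cdot,t)-u^*(t)\|_\infty+\|v(\cdot,t)-u^*(t)\|_\infty\le Ce^{-\lambda(t-t_0)}\qquad\forall\,t\ge t_0 .
\end{equation}
Moreover, $(u^*,u^*)$ is the only entire positive solution.
\end{theorem}

\begin{remark}
The nonlocal term enters only through {\bf (H2)}, so a positive $a_2$ may be arbitrarily large. For constant coefficients {\bf (H2)} is necessary, since otherwise the spatially homogeneous positive solutions are unbounded.
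\end{remark}

For steady states we can go down to the threshold of linear stability.

\begin{theorem}\label{thm2}
Suppose that the $a_i$ are constants and $a_1\ge\chi$. Then every nonnegative steady state of \eqref{main} is constant.
\end{theorem}

This suggests that global stability should hold whenever $a_1>\chi$. Our main result shows that it does not, and that the constant $2$ cannot be lowered at all.

\begin{theorem}\label{thm3}
Let $n\ge2$ and $\chi<b<2\chi$. For every sufficiently large $a$, there is a smooth bounded domain $\Omega\subset\RR^n$ such that \eqref{main} with the coefficients \eqref{const} has the following properties.
\begin{itemize}
\item[(1)] For all $u_0$ in a nonempty open set of positive functions in $C(\bar\Omega)$, the solution is global and bounded, and $u(\cdot,t)$ has no limit in $C(\bar\Omega)$ as $t\to\infty$.
\item[(2)] There is an entire positive solution other than $(a/b,a/b)$.
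\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] By Theorems \ref{thm1} and \ref{thm3}, for every $n\ge2$ the least constant $C$ such that $b\ge C\chi$ implies global stability for all $a>0$ and all $\Omega\subset\RR^n$ is $C=2$. For convex domains, and so for $n=1$, the constant $\frac32$ works. We do not determine the best constant in that class.
\item[(2)] The domain consists of small rooms joined by thin channels. Some rooms are almost empty of cells. They drive an oscillation, which raises the time average of $v$ above $a/\chi$ in one remote room. By \eqref{nondiv} below, that room loses its cells, and the drift out of it keeps the other empty rooms empty. The number $2$ appears because $a/\chi$ lies below the a priori bound $a/(b-\chi)$ exactly when $b<2\chi$.
\item[(3)] The reduction of reaction-diffusion equations on such domains to ordinary differential equations goes back to Hale and Vegas \cite{HV} and Morita \cite{Mo}. We prove the version needed for \eqref{main}. The flux that arises is that of Scharfetter and Gummel \cite{SG}. Other Keller--Segel models on graphs are studied in \cite{SSS,KZZC}.
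\end{itemize}
\end{remark}

The same reduction settles the question about \eqref{IS2}.

\begin{theorem}\label{thm4}
Let $n\ge2$, and let $b>\chi$ be arbitrary. There are a smooth bounded domain $\Omega\subset\RR^n$, a constant $a_0>0$ and a smooth function $a_1(x)\ge b$ such that \eqref{main} with $a_2\equiv0$ has at least two entire positive solutions. In particular, \eqref{IS2} does not imply uniqueness.
\end{theorem}

Section 2 lists the standard facts that we use. Theorems \ref{thm1} and \ref{thm2} are proved in section 3. Section 4 contains the reduction to finite networks and the proof of Theorem \ref{thm4}. In section 5 we construct the network that proves Theorem \ref{thm3}.

\section{Preliminaries}

This section gathers basic properties of \eqref{main} and some tools from dynamical systems and convexity.

\subsection{Classical solutions}

\begin{lemma}[{\cite[Theorem 1.1(2)]{IS}}]\label{local}
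For $t_0\in\RR$ and $0\le u_0\in C(\bar\Omega)$, \eqref{main} has a unique maximal nonnegative classical solution with $u(\cdot,t)\to u_0$ uniformly as $t\downarrow t_0$. It is global if $u$ stays bounded.
\end{lemma}

The first equation of \eqref{main} can be written as
\begin{equation}\label{nondiv}
u_t=\Delta u-\chi\nabla v\cdot\nabla u+u\Big(a_0-a_2\int_\Omega u-\chi v-(a_1-\chi)u\Big).
\end{equation}
Hence $u>0$ on $\bar\Omega$ for $t>t_0$ if $u_0\not\equiv0$. By the Neumann condition, $\nabla u=0$ and $\Delta u$ has the usual sign at every spatial extremum, including those on $\p\Omega$. The operator $A^{-1}$ preserves order and constants, so $A^{-1}(\phi^2)\ge(A^{-1}\phi)^2$. It is also nonnegative on $L^2(\Omega)$.

\subsection{Stability and convexity}

\begin{lemma}\label{dyn}
Let $\dot\xi=F(\xi)$ be a Lipschitz system on a positively invariant closed cube.
\begin{itemize}
\item[(1)] Suppose that a compact positively invariant set $X$ is asymptotically stable, and that a compact set $\Gamma\subset X$ is asymptotically stable for the semiflow on $X$. Then $\Gamma$ is asymptotically stable.
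\item[(2)] Let $\Gamma$ be an asymptotically stable periodic orbit and let $\tau,T_1>0$. There are $\rho\in(0,\tau)$ and $\tau',T_2>0$ with the following property. If a curve $\xi$ in the cube satisfies $\dist(\xi(0),\Gamma)\le\rho$ and $|\dot\xi-F(\xi)|\le\tau'$ on $[0,t_1)$, then on each subinterval of length at most $T_1$ it is within $\tau$ of a solution lying on $\Gamma$, and $\dist(\xi(t),\Gamma)\le\rho/2$ for $T_2\le t<t_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is the reduction theorem of Seibert and Florio \cite{SF}.

(2) Choose $\rho_1$ such that two solutions at distance at most $2\rho_1$ stay within $\tau/2$ of each other for time $T_1$. Choose $\rho<\rho_1$ and $T_2$ such that solutions starting within $\rho$ of $\Gamma$ stay within $\rho_1$ of it, and within $\rho/3$ for $t\ge T_2$. For small $\tau'$, apply Gronwall's inequality successively on $[lT_2,(l+2)T_2]$, $l\ge0$, and then on the given subinterval.
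\end{proof}

\begin{lemma}\label{convex}
\begin{itemize}
\item[(1)] {\rm(\cite{Ka})} Let $X$ be a compact metric space, and let $\cA\subset C(X)$ be a closed linear subspace that contains the constants and is stable under $\phi\mapsto\phi_+$. Then $\cA$ contains every continuous function that takes equal values at any two points not separated by $\cA$.
\item[(2)] {\rm(\cite[Theorem 18.8]{Ro})} Let $W$ be a compact convex set with nonempty interior in a finite dimensional space. Call $v\in\p W$ {\rm regular} if the linear functional $\nu\ne0$ satisfying $\nu(w-v)\le0$ for all $w\in W$ is unique up to a positive factor. Then $W$ is the intersection of the half-spaces $\{w:\nu(w-v)\le0\}$ over the regular points $v$.
\end{itemize}
\end{lemma}

At a regular point the tangent cone of $W$ is $\{\nu\le0\}$. Hence
\begin{equation}\label{tangent}
\dist(v+sq,W)=o(s)\quad\text{as }s\downarrow0,\qquad\text{for all }q\in\ker\nu .
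\end{equation}

\section{Uniqueness and asymptotic stability of positive solutions}

This section is devoted to Theorems \ref{thm1} and \ref{thm2}. In proving Theorem \ref{thm1} we may assume that $u_0>0$. The constants below depend on $u_0$ only through positive lower and upper bounds, and they do not depend on $t_0$. Write $\osc\phi=\max\phi-\min\phi$, and let $m(t)$ be the mean of $u(\cdot,t)$.

\begin{lemma}\label{mean}
Assume {\bf (H2)}. Then $m$ is bounded. If $u$ is global, $\inf m>0$, and $\osc u$ decays exponentially, then \eqref{conv} holds.
\end{lemma}

\begin{proof}
Integration over $\Omega$ gives
\begin{equation}\label{mass}
m'=m\big(a_0-(a_1+|\Omega|a_2)m\big)-\frac{a_1}{|\Omega|}\int_\Omega(u-m)^2,
\end{equation}
so $m$ is bounded. Under the additional hypotheses, $d=1/m-1/u^*$ satisfies $d'=-a_0d+O((\osc u)^2)$ and decays exponentially. Finally, $\min u\le v\le\max u$.
\end{proof}

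The next pointwise inequality is where convexity is used.

\begin{lemma}\label{bochner}
Let $\Omega$ be convex, $0\le k\le\frac23$, $w\in C^2(\bar\Omega)$ and $z=A^{-1}w$. Then
$$
A^{-1}\big[k\nabla\cdot(w\nabla z)+w^2\big]\ge\tfrac56z^2 .
$$
\end{lemma}

\begin{proof}
Let $\Psi=(1-\frac k2)z^2+\frac k2|\nabla z|^2$. From $w=z-\Delta z$ and $\nabla z\cdot\nabla\Delta z=\frac12\Delta|\nabla z|^2-|D^2z|^2$ we get
$$
k\nabla\cdot(w\nabla z)+w^2=(I-\Delta)\Psi+\tfrac k2z^2+\big(2-\tfrac k2\big)|\nabla z|^2+k|D^2z|^2+(1-k)(\Delta z)^2 .
$$
On a convex domain the Neumann condition implies $\p_n|\nabla z|^2\le0$. Thus $\p_n\Psi\le0$, and $A^{-1}[(I-\Delta)\Psi]\ge\Psi$ by the maximum principle. Put $y=A^{-1}z$, so that $A^{-1}\Delta z=y-z$. The left side of the asserted inequality is then at least
$$
\big(1-\tfrac k2\big)z^2+\tfrac k2y^2+(1-k)(y-z)^2\ge\Big(1-\frac{k^2}{2(2-k)}\Big)z^2\ge\tfrac56z^2,
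$$
where we minimized over $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) We refine the comparison argument of \cite{TW,NT,IS}. Let $\ell=\ln(\max u/\min u)$. Evaluate \eqref{nondiv} at a maximum point and a minimum point, divide by $u$, and subtract. The nonlocal term cancels. Applying \eqref{theta} to $u-\min u$ and $\max u-u$ gives $\osc v\le(1-\theta_\Omega)\osc u$. Hence, for a.e.\ $t$,
$$
\ell'\le\chi\osc v-(a_1-\chi)\osc u\le-\delta\osc u,\qquad\delta=\inf a_1-(2-\theta_\Omega)\chi>0 .
$$
So $\max u\le C\min u\le Cm$, and $u$ is bounded and global. By \eqref{mass}, $m'\ge m(a_0-Cm)$, so $m$ and $\min u$ have positive lower bounds. Since $\osc u\ge\ell\min u$, the function $\ell$ decays exponentially, and Lemma \ref{mean} applies.

(2) Let $\vartheta'=\vartheta(a_0-a_2\int_\Omega u-a_1\vartheta)$ and $\vartheta(t_0)=1$. Put $w=u/\vartheta$, $z=v/\vartheta$, $\sigma=a_1\vartheta$ and $k=\chi/a_1\le\frac23$. Then
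\begin{equation}\label{weq}
w_t=\Delta w+\sigma\big(w-k\nabla\cdot(w\nabla z)-w^2\big),\qquad z=A^{-1}w .
\end{equation}
At an extremum of $w$, the expression in parentheses equals $w(1-kz-(1-k)w)$. Thus $w\le\max\{3,\max u_0\}$. Since $m$ is bounded, so is $\vartheta$, and $u$ is global. Since $\int_\Omega u\le C\vartheta$, we also have $\inf\vartheta>0$.

Apply $A^{-1}$ to \eqref{weq}. Lemma \ref{bochner} gives $z_t\le\Delta z+\sigma z(1-\frac56z)$, so $z\le\frac{11}9$ after a finite time. From then on,
$$
(\min w)'\ge\sigma\min w\,\big(\tfrac5{27}-\tfrac13\min w\big)\qquad\text{whenever }\min w\le1 .
$$
Therefore $w\ge\frac12$ after a further finite time. The function $s\ln s/(s-1)$ is increasing and equals $\ln2$ at $s=\frac12$. Also,
$$
\int_\Omega\nabla w\cdot\nabla z=\int_\Omega(w-1)^2-\int_\Omega(w-1)A^{-1}(w-1)\le\int_\Omega(w-1)^2 .
$$
Hence, for large $t$,
$$
\frac d{dt}\int_\Omega(w\ln w-w+1)\le\sigma\int_\Omega\big(k\nabla w\cdot\nabla z-w(w-1)\ln w\big)\le-\sigma\big(\ln2-\tfrac23\big)\int_\Omega(w-1)^2 .
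$$
As $\ln2>\frac23$ and $w\ln w-w+1$ is comparable to $(w-1)^2$, we get $w\to1$ exponentially in $L^2$. Since $w$ and $\nabla z$ are bounded, $w$ is uniformly H\"older continuous for $t\ge t_0+1$. By interpolation the convergence is exponential in $C(\bar\Omega)$, and Lemma \ref{mean} applies.

In both cases, an entire positive solution satisfies \eqref{conv} with $C$ and $\lambda$ independent of $t_0$. Letting $t_0\to-\infty$ proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(u,v)$ be a nonzero steady state, so that $u>0$. Let $m$ be the common mean of $u$ and $v$, and put $\tilde a=a_0-a_2\int_\Omega u$. Since $\tilde a\int_\Omega u=a_1\int_\Omega u^2$, we have $\tilde a\ge a_1m$. Write \eqref{nondiv} as
$$
\Delta u-\chi\nabla v\cdot\nabla u+u\big(\tilde a-a_1v+(a_1-\chi)\Delta v\big)=0 .
$$
Multiplying by $e^{-\chi v}/u$ and integrating, we obtain
$$
\int_\Omega e^{-\chi v}\big(|\nabla\ln u|^2+\chi(a_1-\chi)|\nabla v|^2\big)=\int_\Omega e^{-\chi v}(a_1v-\tilde a)\le a_1\int_\Omega(e^{-\chi v}-e^{-\chi m})(v-m)\le0 .
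$$
Hence $u$ is constant.
\end{proof}

\section{Reduction to finite networks}

Here we show that robust behavior of certain ordinary differential equations is inherited by \eqref{main}, and we deduce Theorem \ref{thm4}. Let $a_0\equiv a$, $a_2\equiv0$ and $a_1=b\beta(x)$, where $b>\chi$ and $\beta\ge1$. Put
$$
k=\chi/b,\qquad D=1/a,\qquad M=1/(1-k).
$$
Measuring $u,v$ in units of $a/b$ and time in units of $1/a$, we obtain the Neumann problem for
\begin{equation}\label{pde}
u_t=\nabla\cdot(D\nabla u-ku\nabla v)+u(1-\beta u),\qquad\Delta v=v-u .
\end{equation}
If $0\le u_0\le M$, then $0\le u,v\le M$ by \eqref{nondiv}, and the solution is global.

A {\it network} is a finite set $I$ of vertices with {\it rates} $r_{ij}\ge0$ $(i\ne j)$ and numbers $\beta_i\ge1$. Its graph joins $i$ and $j$ if $r_{ij}+r_{ji}>0$. The {\it densities} $u_i$ and {\it potentials} $v_i$ obey
\begin{equation}\label{ode}
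\begin{cases}
\dot u_i=\sum_jr_{ij}\,\psi_D\big(k(v_i-v_j)\big)(u_j-u_i)+u_i\big(1-kv_i-(\beta_i-k)u_i\big),\\[2pt]
v_i-u_i=\sum_jr_{ij}(v_j-v_i).
\end{cases}
\end{equation}
Here $\psi_D(s)=s/(1-e^{-s/D})$ for $D>0$, and $\psi_0(s)=s_+$. Note that $|\psi_D-\psi_0|\le D$. The second equation determines each $v_i$ as a convex combination of the $u_j$, with weights continuous in the rates. So \eqref{ode} is a Lipschitz system on the positively invariant cube $[0,M]^I$.

A {\it trap} is a nonempty compact subset $\cK$ of the cube which the flow maps, at some time $T_*>0$, into its interior relative to the cube. A trap persists under small changes of $D$ and of the rates.

A network is {\it reversible} if there are {\it volumes} $m_i>0$ such that the {\it conductances} $c_{ij}=m_ir_{ij}$ are symmetric. It is {\it ordered} if $I$ is divided into blocks $I_1,\dots,I_L$, each reversible with some volumes $\mu_i$, and $r_{ij}=0$ whenever $j$ lies in a later block than $i$. If $j$ lies in an earlier block and $r_{ij}>0$, we call $j$ a {\it parent} of $i$. Every ordered network is a limit of reversible networks with the same graph. Indeed, for large $\Lambda$, put
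\begin{equation}\label{rev}
m_i=\Lambda^{L-l}\mu_i\quad(i\in I_l),\qquad r_{ji}=\frac{m_ir_{ij}}{m_j}=O(1/\Lambda)\quad\text{if $j$ is a parent of $i$},
\end{equation}
and keep the other rates.

\begin{lemma}\label{domain}
Let $D>0$. Consider a connected reversible network with planar graph, and finitely many traps of \eqref{ode}. For every $n\ge2$ there are a smooth bounded domain $\Omega\subset\RR^n$, subdomains $\Omega_i$ $(i\in I)$ with disjoint closures, and a smooth $\beta\ge1$, with $\beta\equiv1$ if all $\beta_i=1$, such that the following holds for each of the traps $\cK$. Let $\Pi u$ be the vector of the means of $u$ over the $\Omega_i$.
\begin{itemize}
\item[(1)] If $0\le u_0\le M$ and $\Pi u_0\in\cK$, then the solution of \eqref{pde} satisfies $\Pi u(lT_*)\in\cK$ for all integers $l\ge0$.
\item[(2)] If $0\notin\cK$, then \eqref{pde} has an entire positive solution with $\Pi u(0)\in\cK$.
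\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} (The domain). Draw the graph in $\RR^n$ without crossings, so that each edge contains a straight segment. Removing these segments leaves disjoint stars. Thicken the stars into smooth domains $\omega_i$ with disjoint closures, which meet the segments only at their endpoints, orthogonally, at flat parts of $\p\omega_i$. Any sufficiently small volumes can be prescribed. After multiplying all $m_i$ by a common factor, we may therefore assume $|\omega_i|=m_i$. Fix a smooth $\beta\ge1$ equal to $\beta_i$ on $\omega_i$.

Replace the segment between $\omega_i$ and $\omega_j$, of length $\ell$, by a tube $[0,\ell]\times B_\rho$, where $B_\rho\subset\RR^{n-1}$ is a ball with $|B_\rho|=\e^2c_{ij}\ell$. Round the corners by adding sets contained in $[0,\rho]\times B_{2\rho}$ and $[\ell-\rho,\ell]\times B_{2\rho}$. This gives a smooth domain $G_\e$ with $|G_\e\setminus\bigcup\omega_i|=O(\e^2)$. Take $\Omega=\e G_\e$ and $\Omega_i=\e\omega_i$. In the variables of $G_\e$, \eqref{pde} reads
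\begin{equation}\label{scaled}
\e^2u_t=\nabla\cdot(D\nabla u-ku\nabla v)+\e^2u(1-\beta u),\qquad\Delta v=\e^2(v-u).
\end{equation}

Fix $T_*$. Consider a sequence $\e\to0$ and solutions with values in $[0,M]$, and let $u_i,v_i$ be their means over $\omega_i$. We claim that a subsequence of $(u_i,v_i)_{i\in I}$ converges uniformly on $[0,T_*]$ to a solution of \eqref{ode}. By the definition of a trap and a contradiction argument, the claim gives (1) for small $\e$.

\smallskip
\noindent{\bf Step 2.} (Estimates). Testing \eqref{scaled} with $v$ and $u$ gives
\begin{equation}\label{energy}
\sup_t\int_{G_\e}|\nabla v|^2+\int_0^{T_*}\!\!\int_{G_\e}|\nabla u|^2\le C\e^2 .
\end{equation}
In a tube, let $s\in[0,\ell]$ run from $\omega_i$ to $\omega_j$, and let a hat denote the mean over $\{s\}\times B_\rho$. By \eqref{energy}, $\hat v_s$ is bounded in $L^\infty_tL^2_s$, while $\hat u_s$ and $\Phi=D\hat u_s-k\widehat{uv_s}$ are bounded in $L^2_{t,s}$. Poincar\'e's inequality on $B_\rho$ gives $\widehat{uv_s}-\hat u\hat v_s=O(\rho)$ in $L^1_{t,s}$. The trace embedding $H^1(\omega_i)\subset L^q(\p\omega_i)$, valid for some $q>2$, gives
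$$
|\hat u(0,t)-u_i(t)|\le C\e^{-2/q}\|\nabla u(t)\|_{L^2(\omega_i)} .
$$
So $\hat u(0,\cdot)-u_i\to0$ in $L^2(0,T_*)$. In the same way $\hat v(0,\cdot)-v_i\to0$ uniformly, and similar statements hold at $s=\ell$. For $\rho<s<\ell-\rho$, the Neumann condition yields
\begin{equation}\label{tube}
\hat v_{ss}=O(\e^2),\qquad\Phi_s=\e^2\hat u_t+O(\e^2).
\end{equation}
Since $\hat v$ varies by $O(\sqrt\rho)$ on the two remaining intervals, $\hat v_s-(v_j-v_i)/\ell\to0$ uniformly for $\rho<s<\ell-\rho$.

\smallskip
\noindent{\bf Step 3.} (The limit). Let $\phi_i$ equal $1$ on $\omega_i$ and on the parts of $G_\e$ between $\omega_i$ and the middle thirds of the adjacent tubes. Let it decrease linearly to $0$ across these middle thirds, and vanish elsewhere. Testing \eqref{scaled} with $\phi_i$ gives
\begin{align*}
\frac d{dt}\int\phi_iu&=\sum_j3c_{ij}\int_{\ell/3}^{2\ell/3}\Phi\,ds+\int\phi_iu(1-\beta u),\\
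\int\phi_i(v-u)&=\sum_j3c_{ij}\int_{\ell/3}^{2\ell/3}\hat v_s\,ds .
\end{align*}
By the first identity, $\int\phi_iu=m_iu_i+O(\e^2)$ is bounded in $H^1(0,T_*)$. So the $u_i$ converge uniformly along a subsequence. By the second identity the $v_i$ do too, and the limits, denoted by the same letters, satisfy the second equation of \eqref{ode}.

Along a further subsequence, $\hat u$ converges weakly in $L^2_tH^1_s$ to a function with end values $u_i,u_j$. By Step 2 the limit flux is $\Phi=D\hat u_s+\sigma\hat u/\ell$, where $\sigma=k(v_i-v_j)$. By \eqref{tube} it does not depend on $s$. Solving this linear equation in $s$, we find
$$
\ell\Phi=\psi_D(\sigma)(u_j-u_i)+\sigma u_i .
$$
By \eqref{energy} and Poincar\'e's inequality on $\omega_i$, $\int\phi_iu(1-\beta u)\to m_iu_i(1-\beta_iu_i)$ in $L^1(0,T_*)$. Since $\sum_jr_{ij}k(v_i-v_j)=k(u_i-v_i)$, the first equation of \eqref{ode} follows. This proves the claim and (1).

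For (2), take a solution as in (1). By parabolic estimates, a subsequence of $u(\cdot,t+lT_*)$, $l\to\infty$, converges to an entire solution $\tilde u$ with $\Pi\tilde u(lT_*)\in\cK$ for all $l\in\mathbb Z$. The functions $\tilde u(lT_*)$ lie in a compact set of nonnegative, nonzero elements of $C(\bar\Omega)$. By the strong maximum principle and continuous dependence, solutions starting in that set have a common positive lower bound on $[T_*,2T_*]$. Hence $\inf\tilde u>0$.
\end{proof}

From now on we consider \eqref{ode} with $D=0$, and $\beta_i=1$ unless stated otherwise. We call $(u_i,v_i)$ the {\it signal} of the vertex $i$. The letter $E$ denotes a vertex with no parents that forms a block by itself. It obeys $\dot u=u(1-u)$ and has the stable signal $(1,1)$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Take the ordered planar network with vertices $E,Z,P,X$, with $\beta_Z=1/g$ for a small $g>0$, and with nonzero rates
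$$
r_{PZ}=1,\qquad r_{XP}=R,\qquad r_{XZ}=\frac{2-k}k,\qquad r_{XE}=r_{XZ}+1-\frac k2 .
$$
The vertex $Z$ has the stable signal $(g,g)$. Given this signal, $\dot u_P=u_P(1-u_P)+kg(u_P-g)/2$ near $u_P=1$. So $(E,Z,P)$ has an asymptotically stable equilibrium, whose signals tend to $(1,1)$, $(0,0)$, $(1,\frac12)$ as $g\to0$.

With these limiting signals and $R\to\infty$, we have $v_X\to\frac12$ and $R(v_X-\frac12)\to u_X-\frac k4$. The equation of $X$ then tends to
$$
\dot u=k\big(u-\tfrac k4\big)_+(1-u)-(1-k)u^2 .
$$
The right side is negative at $k/4$ and equals $k^3/8$ at $k/2$. Fix a large $R$, then a small $g$, and then a small closed neighborhood $\mathcal N$ of the equilibrium. The sets $\mathcal N\times[0,\frac k4]$ and $\mathcal N\times[\frac k2,M]$ are disjoint traps that do not contain $0$. They persist for the reversible network \eqref{rev} with $\Lambda$ large and $D>0$ small. Lemma \ref{domain}(2) gives two different entire positive solutions. Finally, \eqref{IS2} holds if $b>2\chi$.
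\end{proof}

\section{Existence of nonconvergent solutions}

This section contains the proof of Theorem \ref{thm3}. Now $\frac12<k<1$, so $1/k<M$. Put
$$
f(u,v)=u\big(1-kv-(1-k)u\big).
$$
Fix $U\in(1/k,M)$, and then $g\in(0,\frac14)$ so small that
\begin{equation}\label{fpos}
f(u,v)>0\qquad\text{for }0<u\le U,\ v\le2g .
\end{equation}
Whenever a vertex has $E$ as a parent, it receives its own copy of $E$.

Let $Z$ be a vertex whose only parent is $E$, with rate $g/(1-g)$. In subsections 5.1 and 5.2 we {\it freeze} its density, that is, we replace its differential equation by $u_Z=0$. Its signal is then $(0,g)$. A vertex is influenced by the densities of its neighbors of lower potential only, apart from their effect on the potentials. Freezing is therefore consistent with \eqref{ode} as long as the neighbors of $Z$ have potentials above $g$. The state $u_Z=0$ is unstable, and we shall stabilize it in subsection 5.3.

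\subsection{A slow oscillator}

\begin{lemma}\label{clock}
Let $T_0>0$ and $0<\iota<g$. There is an ordered network consisting of $Z$, a path $H,C_1,C_2,C_3$ whose vertices are all joined to $Z$, and copies of $E$, with the following property. With $Z$ frozen, it has an asymptotically stable periodic orbit of period $T\ge T_0$, along which
\begin{itemize}
\item[(1)] all potentials other than $v_Z$ exceed $g$;
\item[(2)] $H$ has signal $(0,h)$, where $h$ is smooth, $g<h<g+\iota$, and $(h,h')$ is injective on $\TT=\RR/T\mathbb Z$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} (A limit cycle). Consider the system
\begin{equation}\label{planar}
\begin{aligned}
\dot x&=kJ_1(y-x)+\lambda_1x-(1-k)x^2,&\qquad J_1&=x-\alpha_1,\\
\dot y&=kJ_2(c-y)+\lambda_2y-(1-k)y^2,& J_2&=y+\kappa J_1-\alpha_2 .
\end{aligned}
\end{equation}
Let $c=2$ and $d=k-\frac12>0$. For small $\mu,\e>0$, take $\kappa=1/(k\e)$ and choose the $\alpha_i$ so that
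$$
kJ_1=\tfrac12d^2+k(x-d),\qquad kJ_2=2d-\mu+k(y-2)+(x-d)/\e .
$$
Substitute $x=d+\e X$ and $y=2+4d^{-2}\e(1+Y)$, and choose the $\lambda_i$ so that $X=Y=0$ is an equilibrium. Then $\lambda_1=\frac12d^2-kd+O(\e)$ and $\lambda_2=2(1-k)+O(\e)$. As $\e\to0$, the quadratic system \eqref{planar} tends to
$$
\dot X=X+2Y,\qquad\dot Y=-X-(1-\mu)Y-XY .
$$
This is the Bogdanov--Takens equation $\ddot X-\mu\dot X+(1+\mu)X=X^2-X\dot X$. It has a Hopf bifurcation at $\mu=0$. In the coordinates $(\dot X,X)$ the first Lyapunov coefficient \cite[(3.4.11)]{GH} is $-\frac18$. So for small $\mu>0$ there is a hyperbolic stable cycle of size $O(\sqrt\mu)$.

Fix a small $\mu$, and then a small $\e$. Then \eqref{planar} has a hyperbolic stable cycle on which $x,y,J_1,J_2>0$. The function $k(J_1+J_2)$ and its time derivative form a $C^1$-small perturbation of the map $(X+\text{const},X+2Y)$, so together they separate the points of the cycle.

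Multiplying $x,y,c,\alpha_i,\lambda_i$ by $s>0$ preserves the form of \eqref{planar} and divides the period by $s$. We may thus assume that these quantities are as small as we wish and that the period exceeds $T_0$.

\smallskip
\noindent{\bf Step 2.} (Realization). Give $C_i$ the parents $Z$ and $E$, with rates $\zeta_i/(\frac12-g)$ and $2e_i$, where
\begin{gather*}
k\zeta_i=1-\tfrac k2-\lambda_i,\qquad e_i=\tfrac12+\zeta_i-\alpha_i\qquad(i=1,2),\\
k\zeta_3=1-\tfrac k2-(1-k)c,\qquad ke_3=1-c .
\end{gather*}
These numbers are positive. The vertex $C_3$ has the equilibrium signal $(c,\frac12)$. It is stable because $\dot u/u$ is strictly decreasing in $u$.

Let $C_1,C_2$ form one block, with densities $x,y$ and further rates $r_{12}=R$, $r_{21}=\kappa R$, $r_{23}=R$. The potentials are affine in $(x,y)$. As $R\to\infty$, the second equation of \eqref{ode} gives
$$
v_1,v_2\to\tfrac12,\qquad R(v_1-v_2)\to J_1,\qquad R(v_2-\tfrac12)\to J_2 .
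$$
So near the cycle, the equations for $(x,y)$ are polynomial and converge to \eqref{planar}. Fix a large $R$. The cycle persists, and $(v_1,v_1')$ separates its points because $R(v_1-\frac12)\to J_1+J_2$.

Finally, give $H$ the parents $C_1$ and $Z$, with rates $r$ and $R'$, where $k(r(v_1-g)-g)>2$ along the cycle. Then
$$
v_H-g=\frac{u_H-g+r(v_1-g)}{1+r+R'} .
$$
For large $R'$ we have $g<v_H<\min\{g+\iota,v_1\}$ and $\dot u_H\le-u_H$. At $u_H=0$, the potential $h=v_H$ is an increasing affine function of $v_1$. The whole orbit is asymptotically stable by Lemma \ref{dyn}(1).
\end{proof}

\subsection{Realizable signals}

Fix a network as in Lemma \ref{clock} and call it the {\it clock}. We show that it can be extended so as to produce, approximately, any $T$-periodic potential between $h$ and $U$. Let $\langle\cdot\rangle$ denote the mean over $\TT$.

Suppose that a new vertex has parents with $T$-periodic signals $(u_j,v_j)$ and rates $r_j$. Its equation is
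\begin{equation}\label{child}
\dot u=k\sum_jr_j(V-v_j)_+(u_j-u)+f(u,V),\qquad V=V(t,u)=\frac{u+\sum_jr_jv_j(t)}{1+\sum_jr_j}.
\end{equation}
Put $J(t,u)=\sum_jr_j(V(t,u)-v_j(t))_+$, so that $0\le\p_uJ\le1$.

We define {\it realizable} signals recursively. The signals $(0,h)$ of $H$ and $(1,1)$ of $E$ are realizable. If the $(u_j,v_j)$ are realizable, and \eqref{child} has an asymptotically stable $T$-periodic solution $u$ in $[0,M]$ with $V(\cdot,u)>h$, then $(u,V(\cdot,u))$ is realizable.

In this construction we use a separate copy of everything outside the clock for each parent. Thus the added vertices form a tree, which is joined to the clock only through $H$. By Lemma \ref{dyn}(1), each realizable signal occurs along an asymptotically stable periodic orbit of such an ordered network, with $Z$ frozen.

Let $\cS$ be the closure of the set of realizable signals in $L^1(\TT)\times C(\TT)$. Let $\cV$ be the closure of the set of their potentials in $C(\TT)$, and let $\cU=\{u:(u,h)\in\cS\}$. Every $v\in\cV$ satisfies $h\le v\le M$.

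\begin{lemma}\label{response}
Suppose that $(u_j,v_j)\in\cS$ and
\begin{equation}\label{cond}
V(\cdot,0)>h,\qquad k\langle J(\cdot,0)\rangle>M .
\end{equation}
Then \eqref{child} has exactly one $T$-periodic solution $u$ in $[0,M]$, and $(u,V(\cdot,u))\in\cS$.
\end{lemma}

\begin{proof}
The interval $[0,M]$ is positively invariant. On it, the $u$-derivative of the right side of \eqref{child} is a.e.\ at most $kM+1-kJ(t,0)=M-kJ(t,0)$. So the period map is a contraction. Condition \eqref{cond} persists when the parents are replaced by nearby realizable signals. By Gronwall's inequality, the corresponding periodic solutions converge uniformly to $u$.
\end{proof}

We call this solution the {\it response} to the given parents.

\begin{lemma}\label{densities}
The set $\cV$ is convex, and $(u,v)\in\cS$ for all $v\in\cV$ and all $u\in C(\TT)$ with $0\le u\le U$.
\end{lemma}

\begin{proof}
{\bf Step 1.} (Mixing). Let $(u_j,v_j)\in\cS$, $\lambda_j>0$ and $\sum\lambda_j=1$. Put $\bar v=\sum\lambda_jv_j$ and $\bar J=\sum\lambda_j(\bar v-v_j)_+$. We claim that, if $\bar v>h$ and $\bar J>0$ a.e., then
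\begin{equation}\label{mix}
(\bar u,\bar v)\in\cS,\qquad\text{where }\bar u=\bar J^{-1}\sum\lambda_j(\bar v-v_j)_+u_j .
\end{equation}
Take $r_j=R\lambda_j$ with $R\to\infty$. Then $V=\bar v+O(1/R)$, \eqref{cond} holds, and the response satisfies $\dot u=kR\bar J(\bar u-u)+O(1)$. For smooth periodic $\phi$, integrating $\frac d{dt}|u-\phi|$ over $\TT$ gives
$$
\langle\bar J|u-\phi|\rangle\le\langle\bar J|\bar u-\phi|\rangle+C_\phi/R .
$$
Taking $\phi$ close to $\bar u$ shows that $\langle\bar J|u-\bar u|\rangle\to0$. Since the functions are bounded and $\bar J>0$ a.e., $u\to\bar u$ in $L^1$. This proves \eqref{mix}.

\smallskip
\noindent{\bf Step 2.} (First consequences). We apply \eqref{mix} three times, with one weight $\delta\to0$.
\begin{itemize}
\item Mixing $(u,h)$, with weight $\delta$, and a realizable signal of potential $v>h$ gives $(u,v)\in\cS$. Hence $\cU\times\cV\subset\cS$.
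\item Mixing $(0,h)$, with weight $\delta$, and two distinct realizable signals shows that $\cV$ is convex.
\item Mixing $(1,1)$, with weight $\delta$, and $(u_1,h)$, $(u_2,h)$ shows that $\cU$ is convex.
\end{itemize}
Clearly $0\in\cU$. A vertex whose only parent is $H$, with rate $R$, obeys $\dot u=u(1-u)$ near $u=1$. Letting $R\to\infty$ gives $1\in\cU$.

\smallskip
\noindent{\bf Step 3.} (Switching). By convexity, $L=\{C(v_2-v_1):C>0,\ v_1,v_2\in\cV\}$ is a linear space. Let $\bar L$ be its closure in $L^1$. The response to $H$ and $E$, both with a large rate $R$, is $u=0$. So $\cV$ contains $R(1+h)/(1+2R)$, as well as $(1+h)/2$. It follows that $(1+h)/2\in L$, and hence $\cV\subset L$. By the formula for $V$ in \eqref{child}, all responses and all realizable densities lie in $L$. Thus $\cU\subset\bar L$.

Let $u\in\cU$, and let $\ell=C(v_2-v_1)\in L$ be nonzero a.e. Put $v_j^\delta=(1-2\delta)h+\delta+\delta v_j\in\cV$. Mix $(u,v_1^\delta)$ and $(0,v_2^\delta)$ with equal weights, and let $\delta\to0$. This gives $u1_{\{\ell>0\}}\in\cU$. For any $\ell\in L$, this applies to $\ell-s$ for all but countably many constants $s$. Averaging over $s\in(0,1)$ and taking limits, we obtain
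\begin{equation}\label{switch}
u\min\{\ell_+,1\}\in\cU\qquad\text{for all }u\in\cU,\ \ell\in\bar L .
\end{equation}
Taking $u=1$ and scaling $\ell$, we see that $\cA=\bar L\cap C(\TT)$ satisfies the hypotheses of Lemma \ref{convex}(1). We also have $h\in\cA\cap\cU$.

Let $u_R\in\cA$ be the response to $(h,h)$ and $(1,1)$, both with a large rate $R$. Then
$$
\dot u_R=kR(V-h)(h-u_R)+f(u_R,V),\qquad V\to\tfrac12(1+h).
$$
The right side is a continuous function of $(u_R,h)$, so $\dot u_R\in\cA$ by Lemma \ref{convex}(1). Evaluating the equation at the extrema of $u_R-h$ gives $u_R-h=O(1/R)$. Hence $\dot u_R$ is bounded and converges weakly to $h'$. So $h'\in\cA$. Since $(h,h')$ is injective, $\cA=C(\TT)$ and $\bar L=L^1(\TT)$. Now \eqref{switch} says that
\begin{equation}\label{solid}
0\le w\le u\ \text{ and }\ u\in\cU\quad\Longrightarrow\quad w\in\cU .
\end{equation}

\smallskip
\noindent{\bf Step 4.} (Compression). Let $c\ge1$ be the largest constant in $\cU$, and suppose that $c<U$. Take the parents $(c,h)$ and $(1,1)$, with rates $R$ and $r$, where $r$ is fixed and $k(r(1-h)-h)>M$. As $R\to\infty$, we have $V\to h$ and $J=R(V-h)\to u-h+r(1-h)$, and \eqref{cond} holds. A subsequence of the responses converges uniformly to a periodic solution $u\in\cU$ of
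$$
\dot u=k\big(u-h+r(1-h)\big)(c-u)+f(u,h).
$$
By \eqref{fpos}, the right side is positive for $0\le u\le c$. So $\min u>c$, and \eqref{solid} contradicts the choice of $c$. Thus $c\ge U$. The lemma follows from \eqref{solid} and Step 2.
\end{proof}

The next lemma is the key point of the construction.

\begin{lemma}\label{potentials}
Every $w\in C(\TT)$ with $h\le w\le U$ belongs to $\cV$.
\end{lemma}

\begin{proof}
{\bf Step 1.} (Prescribing the response). Let $v_j\in\cV$ and $r_j$ satisfy \eqref{cond}, and let $u$ be smooth and periodic with $0<u<U$. Suppose that, along $u$,
\begin{equation}\label{prescribe}
J>0\qquad\text{and}\qquad u_{\rm in}:=u+\frac{\dot u-f(u,V)}{kJ}\in[0,U].
\end{equation}
By Lemma \ref{densities}, $(u_{\rm in},v_j)\in\cS$. The response to these parents is $u$. Hence $V(\cdot,u)\in\cV$.

Fix $c\in(1,U)$. Let $\omega$ be a positive multiple of $2\pi/T$, so large that $\omega^{-1}\max_{[0,M]^2}|f|<\min\{1,U-c\}$. Let $\cP$ be the space spanned by $h$ and the trigonometric polynomials on $\TT$ with frequencies at most $\omega$. The set $W=\cV\cap\cP$ is compact and convex.

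Take the two potentials $h$ and $1$, both with a large rate $R$. Then \eqref{cond} and \eqref{prescribe} hold for all $u\in\cP$ near the constant $\frac12$. So $(u+R(1+h))/(1+2R)\in W$ for these $u$, and $W$ has nonempty interior in $\cP$.

\smallskip
\noindent{\bf Step 2.} (Regular boundary points). Let $v>h$ be a regular point of $\p W$, with functional $\nu$. Let $\Sigma$ be the set of common zeros of the functions in $\ker\nu$. If $t_*\in\Sigma$, then $\nu$ is a multiple of evaluation at $t_*$. The multiple is positive, because $h\in W$ and $h<v$. In particular, $\Sigma$ has at most one point. We claim that
\begin{equation}\label{claim}
\nu(u-v)\le0\quad\text{if }u\in\cP,\ 0<u<U,\text{ and both }u>v\text{ and }\dot u=f(u,v)\text{ hold on }\Sigma .
\end{equation}

Let $q_1,\dots,q_m$ consist of a basis of $\ker\nu$ and the negatives of its elements. Put
$$
J_\lambda=\frac1m\sum_j(u-v-\lambda q_j)_+ .
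$$
Then $J_\lambda\ge u-v$, and $J_\lambda\to\infty$ locally uniformly off $\Sigma$ as $\lambda\to\infty$. Near $\Sigma$, the function $u-v$ has a positive lower bound and $\dot u-f(u,v)$ is small. Therefore $J_\lambda>0$ for large $\lambda$, and $(\dot u-f(u,v))/J_\lambda\to0$ uniformly. Fix $\lambda$ such that
$$
J_\lambda>0,\qquad k\langle J_\lambda\rangle>2M,\qquad0<u+\frac{\dot u-f(u,v)}{kJ_\lambda}<U .
$$
By \eqref{tangent}, there are $v_j=v+\lambda q_j/R+o(1/R)$ in $W$ as $R\to\infty$. Give each of them the rate $R/m$. Since $\sum q_j=0$,
$$
V(\cdot,u)=v+\frac{u-v}R+o(1/R)\ \text{ in }\cP,\qquad J(\cdot,u)\to J_\lambda\ \text{ uniformly}.
$$
Also $V(\cdot,0)\to v>h$ and $J(\cdot,0)\ge J(\cdot,u)-M$. So \eqref{cond} and \eqref{prescribe} hold for large $R$, and $V(\cdot,u)\in W$. Applying $\nu$ proves \eqref{claim}.

\smallskip
\noindent{\bf Step 3.} (Conclusion). Let $w\in\cP$ with $h<w<c$. We check that $\nu(w-v)\le0$ at every regular point $v$ of $\p W$.
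\begin{itemize}
\item If $v(t_*)=h(t_*)$ for some $t_*$, then by regularity $\nu$ is a negative multiple of evaluation at $t_*$, and the inequality holds.
\item If $v>h$ and $\Sigma=\emptyset$, apply \eqref{claim} with $u=w$.
\item If $v>h$ and $\Sigma=\{t_*\}$, then $v(t_*)\ge c>w(t_*)$, as required. Otherwise
$$
u(t)=c+\omega^{-1}f(c,v(t_*))\sin\omega(t-t_*)
$$
would satisfy the hypotheses of \eqref{claim} and have $\nu(u-v)>0$.
\end{itemize}
By Lemma \ref{convex}(2), $w\in W$. Letting $\omega\to\infty$ and then $c\to U$ proves the lemma.
\end{proof}

\subsection{Stabilization of the empty vertices}

We now use a large potential to remove the need for freezing.

\begin{lemma}\label{trap}
There is a connected reversible planar network with all $\beta_i=1$ which, for $D=0$, has a trap containing neither $(0,\dots,0)$ nor $(1,\dots,1)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} (Constants). Since $kU>1$, we can fix $R\ge1$ such that $k\vartheta U>1$, where $\vartheta=R^2/((R+1)(R+3))$. Choose $\iota$, an integer $m_*$, and $T_f$ with
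$$
\iota=\frac g{4R+6},\qquad\frac{gm_*}2\ge M+\iota,\qquad T_f=\frac{2(m_*+1)}{k\iota}.
$$
Take the clock of Lemma \ref{clock}, with $T$ so large that $k\vartheta U(1-(T_f+1)/T)>1$. Apply Lemma \ref{potentials} to a function that equals $h$ on an interval of length $T_f$ and equals $U$ outside an interval of length $T_f+1$. We obtain a vertex $P$ with a realizable signal whose potential $p$ satisfies
\begin{equation}\label{driver}
p>g,\qquad k\vartheta\langle p\rangle>1,\qquad p<g+\iota\ \text{ on a closed interval of length }T_f .
\end{equation}
Call the vertices of this network other than $Z$ {\it active}, and let $\xi$ be the vector of their densities. With $Z$ frozen, $\xi$ obeys a system $\dot\xi=F(\xi)$ that has an asymptotically stable periodic orbit $\Gamma$. Finally, fix an integer $\gamma>\max\{2T,2/(k\iota)\}$.

\smallskip
\noindent{\bf Step 2.} (The network). Add a last block $\{Z_{-1},Z_0\}$, with volumes $1$ and $1/\gamma$ and conductance $R$ between its two vertices. Give $Z_0$ the parents $P$ and $Z$, with rates $\gamma R$ and $\gamma$. When the densities at $Z_{-1},Z_0,Z$ vanish, the new potentials along $\Gamma$ are
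$$
v_{-1}=\frac R{R+1}v_0,\qquad v_0=\frac{Rp+g}{R+1+\sigma},\qquad\sigma=\frac1\gamma+\frac R{R+1}\in[\tfrac12,2].
$$
Since $g\sigma/(R+1+\sigma)\ge2\iota$, it follows that
\begin{equation}\label{ideal}
v_0<p,\qquad v_{-1}\ge\max\{\vartheta p,\,g/4\},\qquad g-v_0>\iota\ \text{ whenever }p<g+\iota .
\end{equation}

Make the network reversible by \eqref{rev}, with $\mu_Z=1$ and $\Lambda>m_*$ an integer. Then replace $Z$ by a path $Z_1,\dots,Z_N$, where $N=\gamma m_Z$. Each $Z_i$ has volume $1/\gamma$, and consecutive ones are joined with conductance $C_*$. Attach the edge from $Z_0$ to $Z_1$, and all other edges of $Z$ to $Z_N$, keeping their conductances.

The resulting graph is connected and planar. Indeed, the tree containing $P$, together with $H$ and an extra edge $PH$, is planar, since it is a tree with one vertex added. Subdivide the extra edge into the path $P,Z_0,\dots,Z_N,H$. Glue the clock, which is planar, along the edge $Z_NH$, and add the pendant vertex $Z_{-1}$. These operations preserve planarity.

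\smallskip
\noindent{\bf Step 3.} (Perturbation). Let $y_i,v_i$ be the density and potential at $Z_i$, and put $|y|=\max_iy_i$. For $-1\le i<N$, let $I_i$ be $v_{i+1}-v_i$ times the conductance of the edge $Z_iZ_{i+1}$. The second equation of \eqref{ode} gives
\begin{equation}\label{currents}
I_{-1}=v_{-1}-y_{-1},\qquad I_0=v_1-v_0\ge-M,\qquad I_i-I_{i-1}=\frac{v_i-y_i}\gamma\quad(1\le i<N).
\end{equation}

By \eqref{currents}, the $I_i$ are bounded independently of $C_*$. So the differences between $v_1,\dots,v_N$ tend to zero as $C_*\to\infty$. Summing the equations of these vertices, we see that for $y=0$ all potentials converge to those of the network before $Z$ was split. As $\Lambda\to\infty$, those converge to the potentials of the ordered network. Both limits are uniform in $\xi$. A nonzero $y$ changes each potential by at most $|y|$.

Thus, by choosing $\Lambda$, then $C_*$, and then $\eta_0>0$, we can make $|\dot\xi-F(\xi)|$ and the errors in all potentials as small as we wish whenever $|y|\le\eta_0$. Apply Lemma \ref{dyn}(2) with $T_1=2T$ and a small $\tau$, and use Lemma \ref{clock}(1), \eqref{driver} and \eqref{ideal}. We can then fix the network and $\rho,\eta_0\in(0,\frac12)$ so that every solution with $\dist(\xi(0),\Gamma)\le\rho$ has the following properties, as long as $|y|\le\eta_0$.
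\begin{itemize}
\item[(a)] $v_P>v_0$, and the active neighbors of $Z_N$ have potentials above $v_N$.
\item[(b)] $I_{-1}\ge\iota$, and $v_i-y_i\ge g/2$ for $1\le i\le N$.
\item[(c)] Over each time interval of length $2T$, the integral of $1-kv_{-1}$ is at most a fixed negative number.
\item[(d)] Each time interval of length $2T$ contains one of length $T_f$ on which $I_0\ge\iota$.
\item[(e)] $\dist(\xi(t),\Gamma)\le\rho/2$ for $t\ge T_2$.
\end{itemize}

\smallskip
\noindent{\bf Step 4.} (Decay of $y$). We claim that, as long as $|y|\le\eta_0$,
\begin{equation}\label{decay}
|y(t)|\le C_0e^{-c_0t}|y(0)|,
\end{equation}
where $C_0\ge1$ and $c_0>0$ do not depend on the solution.

By (b), $\dot y_{-1}\le(1-kv_{-1})y_{-1}$. So $y_{-1}$ decays exponentially by (c). By (a), for $0\le i\le N$,
\begin{equation}\label{chain}
\dot y_i\le y_i+k\gamma(I_{i-1})_+(y_{i-1}-y_i)+k\gamma(I_i)_-(y_{i+1}-y_i),
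\end{equation}
where the last term is absent for $i=N$. By \eqref{currents} and (b), $I_i\ge I_0+gi/(2\gamma)$ for $0\le i<N$. Hence $I_i\ge\iota$ at all times if $i\ge\gamma m_*$, and $I_i\ge\iota$ for all $i$ on the intervals of length $T_f$ in (d).

For $0\le i\le\gamma m_*$, the right side of \eqref{chain} therefore defines a closed cooperative linear system, with a source term $O(y_{-1})$. Without the source, the maximum norm of a solution grows at most like $e^t$. On an interval of length $T_f$ as in (d), the functions $2^ie^{(1-k\gamma\iota/2)t}$ form a supersolution. Over that interval the maximum norm is thus multiplied by at most
$$
2^{\gamma m_*}e^{T_f-\gamma(m_*+1)}\le e^{T_f-\gamma}.
$$
Over each interval of length $2T$ it is multiplied by at most $e^{2T-\gamma}<1$. By comparison and Duhamel's formula, $y_0,\dots,y_{\gamma m_*}$ decay exponentially.

For $i>\gamma m_*$, \eqref{chain} and $k\gamma\iota\ge2$ give $\dot y_i\le-y_i+Cy_{i-1}$. Now \eqref{decay} follows by induction on $i$.

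\smallskip
\noindent{\bf Step 5.} (The trap). Let
$$
\cK=\big\{(\xi,y):\ \dist(\xi,\Gamma)\le\rho,\ |y|\le\eta_0/(2C_0)\big\}.
$$
By \eqref{decay}, solutions starting in $\cK$ never reach $|y|=\eta_0$. So (e) and \eqref{decay} hold for all time, and $\cK$ is a trap. On $\cK$ we have $|y|<\frac12$, while every copy of $E$ has density above $\frac12$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The set $\cK$ of Lemma \ref{trap} remains a trap for all sufficiently small $D=1/a$. For each such $D$, take the domain given by Lemma \ref{domain}, with $\beta\equiv1$. Part (2) follows from Lemma \ref{domain}(2), since $(1,\dots,1)\notin\cK$.

For (1), consider the continuous functions with $0<u_0<M$ and with $\Pi u_0$ in the interior of $\cK$. They form a nonempty open set, and the corresponding solutions of \eqref{pde} are global and bounded. Suppose that one of them converges in $C(\bar\Omega)$. The limit $u_\infty$ is a nonnegative steady state, so $u_\infty\equiv0$ or $u_\infty\equiv1$ by Theorem \ref{thm2}. But $\Pi u_\infty\in\cK$ by Lemma \ref{domain}(1), a contradiction.
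\end{proof}

\end{document}
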